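\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\CYL}{CYL}
\DeclareMathOperator{\MAP}{MAP}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Diagrams of subdivisions of posets]{Diagrams of subdivisions of lower Eulerian, Gorenstein* and $CW$-posets}
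\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon identified strong formal subdivisions with lower Eulerian posets carrying a non-minimal join-admissible element. We extend this bijection from a single subdivision to commutative diagrams of subdivisions indexed by any lower Eulerian poset. We also prove it for thin posets and for Gorenstein* posets, as Stapledon asked, and for posets whose intervals are homotopy spheres or PL spheres. We show that his version for $CW$-posets holds in rank at most $6$ and fails in every higher rank, and we determine the correct correspondence in all ranks.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lower poset} is a finite poset with a least element $\zero$. A ranked lower poset is \emph{lower Eulerian} if each open interval has the Euler characteristic of a sphere of the same dimension. Face posets of polytopes, fans and regular $CW$-complexes are the basic examples. Building on work of Stanley \cite{Stanley92}, Katz and Stapledon \cite{KS} introduced \emph{strong formal subdivisions} of such posets, which model polyhedral subdivisions and proper surjective maps of fans. An element $q$ is \emph{join-admissible} if its join with every element exists. The main theorem of \cite{Sta} says that the non-Hausdorff mapping cylinder is a bijection from strong formal subdivisions to triples $(\Gamma,\rho,q)$, where $\Gamma$ is lower Eulerian with rank function $\rho$ and $q\ne\zero$ is join-admissible.

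We extend this theorem in two directions at once. The first concerns how closely intervals must resemble spheres. We compare spaces by Euler characteristic ($h=\chi$), by homology over a ring $R$ which is $\Z$ or a field ($h=R$), or by homotopy type ($h=\ho$). For $2\le k\le\infty$, let $\C(h,k)$ be the class of ranked lower posets whose intervals of rank at most $k$ are spheres in the sense of $h$. Thus $\C(\chi,\infty)$ consists of the lower Eulerian posets, $\C(R,\infty)$ of the lower Gorenstein* posets over $R$, and $\C(h,2)$ of the thin lower posets. Let $\PL$ be the class of ranked lower posets whose open intervals are all PL spheres. We call $\PL$ and the classes $\C(h,k)$ the \emph{spherical classes}. Each class $\C$ has a notion of \emph{$\C$-subdivision} (see Definition~\ref{def:sub}). For lower Eulerian posets these are the strong formal subdivisions.

The second direction replaces one map by a diagram. Let $\Diag(\C)$ be the set of commutative diagrams of $\C$-subdivisions $\sigma_{bc}\colon X_b\to X_c$, for $b\le c$ in a poset $B\in\C$. On the other side, call a subset $B$ of a lower poset $\Gamma$ \emph{admissible} if
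\begin{enumerate}[(i)]
\item for each $z\in\Gamma$, the set $\{b\in B: b\le z\}$ has a greatest element $p(z)$, and
\item whenever $c\in B$ and $c\ge p(z)$, the join $z\vee c$ exists and $p(z\vee c)=c$.
\end{enumerate}
For example, $\{\zero,q\}$ is admissible exactly when $q$ is join-admissible. Let $\Adm(\C)$ be the set of triples $(\Gamma,\rho,B)$, where $\Gamma\in\C$ has rank function $\rho$ and $B\subset\Gamma$ is admissible. Our main result is as follows.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
For every spherical class $\C$, there is a canonical bijection between $\Diag(\C)$ and $\Adm(\C)$.
\end{theorem}

Nothing further is assumed about the admissible subset $B$. That it is ranked and belongs to $\C$ is part of the conclusion. The bijection is also functorial.

\begin{theorem}[see Theorem~\ref{thm:cat}]\label{thm:introcat}
For each $B\in\C$, this bijection extends to an isomorphism between the category of diagrams indexed by $B$ and the category of triples with admissible subset $B$.
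\end{theorem}

Theorems~1.1 and~1.2 of \cite{Sta} are the case $\C=\C(\chi,\infty)$ and $|B|=2$. Question~8.1 of \cite{Sta} asks for versions for other classes, and proposes thin posets and lower Gorenstein* posets. Both are covered above. In particular, the notion of Gorenstein* subdivision suggested in \cite[Definition~8.2]{Sta} is the right one.

\begin{corollary}\label{cor:gor}
The mapping cylinder is a bijection from Gorenstein* subdivisions to triples $(\Gamma,\rho,q)$ with $\Gamma$ lower Gorenstein* and $q\neq\zero$ join-admissible.
\end{corollary}

We next turn to \emph{$CW$-posets}, the face posets of regular $CW$-complexes. Call $(\Gamma,\rho,q)$ a \emph{$CW$-triple} if $q\ne\zero$ is join-admissible and both $\Gamma$ and $\Gamma_{\ge q}$ are $CW$-posets. Theorem~1.4 of \cite{Sta} states that the mapping cylinder matches $CW$-triples with \emph{strong $CW$-regular subdivisions}, for which the preimage of each nonempty closed cell is a ball. This is not true in general, but either side can be adjusted to give a bijection. In a \emph{$CW$-subdivision}, the preimage of a cell need only become a sphere when a cone is attached along its boundary. Call a $CW$-triple \emph{tame} if
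\[
\{z : x<z<y,\ z\not\ge q\}
\]
is simply connected whenever $x\not\ge q$ and $y>x\vee q$.

\begin{theorem}[see Section~\ref{sec:CW}]\label{thm:introCW}
Under the mapping cylinder:
\begin{enumerate}
\item $CW$-subdivisions correspond bijectively to $CW$-triples;
\item strong $CW$-regular subdivisions correspond bijectively to tame $CW$-triples.
\end{enumerate}
Every $CW$-triple with $\Gamma$ of rank at most $6$ is tame. In every rank at least $7$ there is one that is not.
\end{theorem}

Both bijections are functorial, and the first extends to diagrams. We also answer \cite[Question~8.6]{Sta} in the negative (see Example~\ref{ex:cancel}).

We now describe the closest earlier work. The mapping cylinder of a poset map is due to Barmak and Minian \cite{BM}. Its extension to diagrams is the Grothendieck construction, whose homotopy type is studied in \cite{FM}. One direction of Corollary~\ref{cor:gor}, from triples to subdivisions, is \cite[Lemma~3.24]{Sta}, which rests on Ehrenborg and Karu \cite[Lemma~2.10]{EK}. Definition~\ref{def:sub} is modelled on \cite[Definition~2.6]{EK} and \cite[Proposition~4.4]{DKT}. In the PL setting, Melikhov \cite{Mel} compared local and global definitions of subdivision maps, and Mn\"ev \cite{Mnev} built fiber bundles from diagrams of subdivisions. Our main tool is Quillen's fiber lemma, used in the manner of Bj\"orner, Wachs and Welker \cite{BWW}. It is well known that double suspensions separate regular $CW$-complexes from PL ones (see, e.g., \cite{Mel}), and our counterexamples come from this source.

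Section~\ref{sec:back} collects background. Section~\ref{sec:sub} gives a local criterion for subdivisions and states the main results, and Section~\ref{sec:ex} gives examples. The main results are proved in Section~\ref{sec:proof}. Section~\ref{sec:CW} treats $CW$-posets, and Section~\ref{sec:further} contains a further question.

\emph{Notation and conventions}: Posets and complexes are finite. Topological statements about a poset refer to its order complex. We write $(u,v)$ for an open interval, $*$ for the topological join, and $\Sigma$ for suspension. The empty set is the sphere $S^{-1}$. We identify a poset with its copy in a disjoint union.

\section{Background}\label{sec:back}

\subsection{Background on posets}
A \emph{rank function} is an integer-valued function $\rho$ that increases by $1$ along each cover relation. We write $\rho(u,v)=\rho(v)-\rho(u)$ and call this the rank of the interval. On a lower poset, $\rho$ is unique up to a shift, and it is \emph{natural} if $\rho(\zero)=0$. The rank of a poset is the length of a longest chain. A ranked poset is \emph{thin} if each open interval of rank $2$ has exactly two elements. We write $B_n$ for the Boolean lattice of rank $n$.

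For complexes $A$ and $A'$, write $A\sim A'$ if they have the same reduced Euler characteristic (for $h=\chi$), isomorphic reduced homology over $R$ in each degree (for $h=R$), or the same homotopy type (for $h=\ho$). We call $A$ \emph{$h$-trivial} if it is equivalent to a point, and an \emph{$h$-sphere of dimension $n$} if $A\sim S^n$.

\begin{definition}
A ranked lower poset lies in $\C(h,k)$ if $(u,v)$ is an $h$-sphere of dimension $\rho(u,v)-2$ whenever $u<v$ and $\rho(u,v)\le k$.
\end{definition}

The members of a spherical class are thin. A convex subposet of a member, if it has a least element, is again a member.

\subsection{Background on the topology of posets}
We use the following standard facts; see \cite{Bj95} for an overview.
\begin{enumerate}[(T1)]
\item The relation $\sim$ is compatible with joins. A union of two $h$-trivial subcomplexes is equivalent to the suspension of their intersection.
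\item If $f\colon P\to P$ is order-preserving and $z\le f(z)\ge z_0$ for all $z$ and some fixed $z_0$, then $P$ is contractible.
\item (Fiber lemma \cite{Qui,BWW}; see \cite{Wal81} for $h=\chi$.) If $f\colon P\to Q$ is order-preserving and every $f^{-1}(Q_{\le y})$ is $h$-trivial, then $P\sim Q$. The same holds with $Q_{\ge y}$ in place of $Q_{\le y}$.
\item (Alexander duality \cite[\S\S70--71]{Mun}; see \cite[\S3.16]{EC1} for $h=\chi$.) Let $h\ne\ho$, and let $I$ be an open interval of rank at most $k$ in a member of $\C(h,k)$. If $A\subset I$ is $h$-trivial, then so is $I\smallsetminus A$.
\item The suspension of a $\Z$-trivial complex is contractible, and the suspension of a $\Z$-sphere is a homotopy sphere. Hence the same holds for the join with any nonempty homotopy sphere.
\end{enumerate}

The next lemma is a simple case of the fiber formula in \cite{BWW}.

\begin{lemma}\label{lem:join}
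Let $f\colon P\to Q$ be order-preserving, with $Q$ a lower poset. If $f^{-1}(Q_{\le y})$ is $h$-trivial for all $y>\zero$, then $P\sim f^{-1}(\zero)*Q_{>\zero}$.
\end{lemma}
\begin{proof}
The join is the order complex of the poset obtained by placing all of $Q_{>\zero}$ above all of $f^{-1}(\zero)$. Map $P$ to this poset by the identity on $f^{-1}(\zero)$ and by $f$ elsewhere. The preimage of a principal lower ideal either has a greatest element or equals $f^{-1}(Q_{\le y})$ with $y>\zero$. Now apply (T3).
\end{proof}

\begin{lemma}\label{lem:vk}
Let $I$ be an open interval of rank $m+2\le k$ in a member of $\C(\Z,k)$, and suppose that $I$ is a homotopy sphere. Let $I=D\cup N$, where $D$ and $N$ are lower ideals, $D$ is $\Z$-trivial, $N$ is contractible, and $D\cap N\simeq S^{m-1}$. Then $D$ is contractible.
\end{lemma}
\begin{proof}
If $m\ge3$, van Kampen's theorem gives $\pi_1(D)=\pi_1(I)=1$, and a simply connected acyclic complex is contractible. If $m\le2$, then $I$ is homeomorphic to $S^m$. Its proper subcomplex $D$ collapses onto an acyclic graph, that is, a tree.
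\end{proof}

\section{Subdivisions in a spherical class}\label{sec:sub}

\subsection{Basic properties of subdivisions}
Let $X$ and $Y$ be lower posets with rank functions $\rho_X$ and $\rho_Y$. Let $\sigma\colon X\to Y$ be order-preserving with $\sigma(\zero)=\zero$. It is \emph{rank-increasing} if $\rho_X(x)\le\rho_Y(\sigma x)$ for all $x$. It is \emph{strongly surjective} if in addition, whenever $\sigma x\le y$, some $x'\ge x$ has $\sigma x'=y$ and $\rho_X(x')=\rho_Y(y)$.

The \emph{mapping cylinder} $\Cyl(\sigma)$ is $X\sqcup Y$, with the given orders on $X$ and $Y$, and with $x<y$ whenever $\sigma x\le y$. We equip it with the function $\rho_{\Cyl}$ equal to $\rho_X$ on $X$ and to $\rho_Y+1$ on $Y$.

Write $X_{\le y}=\sigma^{-1}(Y_{\le y})$ and $X_{<y}=\sigma^{-1}(Y_{<y})$. Form a poset $S_y$ from $X_{\le y}$ in two steps. First, if $y\ne\zero$, adjoin an element $\hat z$ lying above exactly the elements of $X_{<y}$. Then adjoin a greatest element $\one$. Extend $\rho_X$ to $S_y$ by $\hat z\mapsto\rho_Y(y)$ and $\one\mapsto\rho_Y(y)+1$.

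\begin{definition}\label{def:sub}
Let $\C$ be a class of ranked lower posets, and let $X,Y\in\C$. Then $\sigma$ is a \emph{$\C$-subdivision} if it is rank-increasing and surjective and, for every $y\in Y$, the above extension is a rank function on $S_y$ and $S_y\in\C$.
\end{definition}

For lower Gorenstein* posets, this restates \cite[Definition~8.2]{Sta}, since $S_y$ is the semisuspension of $X_{\le y}$ when $y\ne\zero$.

Our arguments are based on the following posets, defined for $\sigma x\le y$:
\[
D(x,y)=D_\sigma(x,y)=\{x'>x:\sigma x'\le y\},\qquad \partial D(x,y)=\{x'>x:\sigma x'<y\}.
\]
Let $I_1$ be the interval $(x,y)$ of $\Cyl(\sigma)$, and let $I_2$ be the interval $(x,\one)$ of $S_y$. If $\sigma x=y$, then $I_1=I_2=D(x,y)$. The next lemma treats the other case. It makes no use of rank functions.

\begin{lemma}\label{lem:key}
Suppose that $\sigma x<y$. Let $A_1=[\sigma x,y)$ and $A_2=\{\hat z\}$, and let $i\in\{1,2\}$.
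\begin{enumerate}
\item We have $D(x,y)=I_i\smallsetminus A_i$. The lower ideal $N_i=\partial D(x,y)\cup A_i$ of $I_i$ is contractible and meets $D(x,y)$ in $\partial D(x,y)$.
\item If $D(x,y')$ is $h$-trivial for all $\sigma x<y'<y$, then $\partial D(x,y)\sim D(x,\sigma x)*(\sigma x,y)$.
\item If $D(x,y)$ is $h$-trivial, then $I_i\sim\Sigma\,\partial D(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The poset $N_2$ has a greatest element. For $N_1$, apply (T2) to the map given by $\sigma$ on $\partial D(x,y)$ and the identity on $A_1$, with $z_0=\sigma x$. The rest of (1) follows from the definitions. Part (2) is Lemma~\ref{lem:join} for $\sigma\colon\partial D(x,y)\to[\sigma x,y)$. Part (3) follows from (1) and (T1), since $I_i$ is the union of the lower ideals $D(x,y)$ and $N_i$.
\end{proof}

For $\sigma x\le y$, we say that $\sigma$ satisfies $L_h(x,y)$ if
\[
D(x,y)\text{ is }\begin{cases}h\text{-trivial}&\text{when }\sigma x<y,\\ \text{an $h$-sphere of dimension }\rho_Y(y)-\rho_X(x)-1&\text{when }\sigma x=y.\end{cases}
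\]

\begin{theorem}\label{thm:local}
Let $\C=\C(h,k)$ and $X,Y\in\C$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\sigma$ is a $\C$-subdivision.
\item $\sigma$ is strongly surjective and satisfies $L_h(x,y)$ whenever $\rho_Y(y)-\rho_X(x)<k$.
\item $\rho_{\Cyl}$ is a rank function and $\Cyl(\sigma)\in\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given $\sigma x\le y$, put $n=\rho_Y(y)-\rho_X(x)$.

Assume (b). We first check the rank functions. If $x$ is covered by $y$ in $\Cyl(\sigma)$, or by $\one$ in $S_y$, then $x$ is maximal in $X_{\le y}$, so $n=0$ by strong surjectivity. If $x$ is covered by $\hat z$, then $x$ is maximal in $X_{<y}$. Strong surjectivity, applied to some $y'\ge\sigma x$ covered by $y$, gives $n=1$. The other covers lie in $X$, lie in $Y$, or are $\hat z<\one$.

It remains to check the intervals $I_1,I_2$, of rank $n+1$, and $(x,\hat z)=\partial D(x,y)$, of rank $n$. If $\sigma x=y$, the required statement is $L_h(x,y)$. Let $\sigma x<y$. If $n\le k$, then Lemma~\ref{lem:key}(2) shows that $\partial D(x,y)$ is an $h$-sphere of dimension
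\begin{equation}\label{eq:dim}
(\rho_Y(\sigma x)-\rho_X(x)-1)+(\rho_Y(\sigma x,y)-2)+1=n-2.
\end{equation}
If $n+1\le k$, then Lemma~\ref{lem:key}(3) shows that $I_1$ and $I_2$ are $h$-spheres of dimension $n-1$. This proves (a) and (c).

Conversely, assume (c) and put $i=1$, or assume (a) and put $i=2$. In both cases $\sigma$ is rank-increasing. Choose $x'\ge x$ maximal in $X_{\le y}$, and suppose that $\sigma x'<y$. For $i=1$, take $w\le y$ covering $\sigma x'$; then $(x',w)=\{\sigma x'\}$. For $i=2$, we have $(x',\one)=\{\hat z\}$. Both contradict thinness. So $\sigma x'=y$, and $x'$ is covered by $y$ or by $\one$ respectively. Hence $\rho_X(x')=\rho_Y(y)$, and $\sigma$ is strongly surjective.

Now let $n<k$. If $\sigma x=y$, then $D(x,y)=I_i$ and $L_h(x,y)$ holds. Let $\sigma x<y$. Since $A_i$ is contractible, (T4) gives $L_h(x,y)$ when $h\ne\ho$. When $h=\ho$, it shows that $D(x,y)$ is $\Z$-trivial. By induction on $y$, Lemma~\ref{lem:key}(2) and \eqref{eq:dim}, we have $\partial D(x,y)\simeq S^{n-2}$. Lemma~\ref{lem:vk}, applied to $I_i=D(x,y)\cup N_i$, shows that $D(x,y)$ is contractible.
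\end{proof}

\begin{remark}
Let $\C=\C(\chi,\infty)$. The reduced Euler characteristic of $D(x,y)$ is $-\sum(-1)^{\rho_X(x,x')}$, summed over $x'\ge x$ with $\sigma x'\le y$. So $L_\chi(x,y)$ says that $\sum(-1)^{\rho_Y(y)-\rho_X(x')}$ is $1$ if $\sigma x=y$ and $0$ otherwise. By \cite[Lemma~3.18]{KS}, condition (b) is the definition of a strong formal subdivision.
\end{remark}

\begin{corollary}\label{cor:comp}
Identity maps of members of $\C(h,k)$, and composites of $\C(h,k)$-subdivisions, are $\C(h,k)$-subdivisions.
\end{corollary}
\begin{proof}
Condition (b) is clear for identity maps. Let $\sigma\colon X\to Y$ and $\tau\colon Y\to Z$ be subdivisions. Lifting twice shows that $\tau\sigma$ is strongly surjective. Suppose that $\tau\sigma x\le z$ and $\rho_Z(z)-\rho_X(x)<k$. As the maps are rank-increasing, $\tau$ satisfies $L_h(\sigma x,z)$, and $\sigma$ satisfies $L_h(x,y)$ for all $y\ge\sigma x$ with $\tau y\le z$. Lemma~\ref{lem:join}, applied to $\sigma\colon D_{\tau\sigma}(x,z)\to\{\sigma x\}\cup D_\tau(\sigma x,z)$, gives
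\begin{equation}\label{eq:comp}
D_{\tau\sigma}(x,z)\sim D_\sigma(x,\sigma x)*D_\tau(\sigma x,z).
\end{equation}
Hence $\tau\sigma$ satisfies $L_h(x,z)$.
\end{proof}

The corresponding statement for $\PL$ is proved in Section~\ref{ss:PL}.

\subsection{A bijection for diagrams of subdivisions}
An element $\X$ of $\Diag(\C)$ consists of a poset $B\in\C$ with its natural rank function $\rho_B$, posets $X_b\in\C$ with rank functions $\rho_b$ for $b\in B$, and $\C$-subdivisions $\sigma_{bc}\colon X_b\to X_c$ for $b\le c$. We require $\sigma_{bb}=\id$ and $\sigma_{cd}\sigma_{bc}=\sigma_{bd}$.

\begin{definition}\label{def:maps}
Let $\Cyl(\X)=\bigsqcup_bX_b$, where $x\in X_b$ and $y\in X_c$ satisfy $x\le y$ if and only if $b\le c$ and $\sigma_{bc}x\le y$. Identify each $b\in B$ with the least element of $X_b$, and set
\[
\CYL(\X)=(\Cyl(\X),\rho,B),\qquad \rho(x)=\rho_b(x)+\rho_B(b)\quad\text{for }x\in X_b.
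\]
Conversely, for $(\Gamma,\rho,B)\in\Adm(\C)$, let $\MAP(\Gamma,\rho,B)$ be the diagram with
\[
X_b=p^{-1}(b),\qquad\sigma_{bc}(x)=x\vee c,\qquad\rho_b=\rho|_{X_b}-\rho_B(b),
\]
where $\rho_B(b)=\max\rho(X_b)-\max\rho(X_{\zero})$.
\end{definition}

\begin{theorem}\label{thm:main}
For every spherical class $\C$, the maps $\CYL\colon\Diag(\C)\to\Adm(\C)$ and $\MAP\colon\Adm(\C)\to\Diag(\C)$ are well defined and inverse to each other.
\end{theorem}

\subsection{A functorial bijection}
Fix $B\in\C$. A morphism $\X\to\X'$ of diagrams indexed by $B$ is a family of $\C$-subdivisions $\phi_b\colon X_b\to X'_b$ with $\phi_c\sigma_{bc}=\sigma'_{bc}\phi_b$. A morphism $(\Gamma,\rho,B)\to(\Gamma',\rho',B)$ is a $\C$-subdivision $\phi\colon\Gamma\to\Gamma'$ such that
\begin{equation}\label{eq:mor}
p'(\phi z)=p(z)\quad\text{and}\quad\phi(z\vee c)=\phi(z)\vee c\quad\text{for all }z\in\Gamma\text{ and }c\in B_{\ge p(z)}.
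\end{equation}
For lower Eulerian posets and $B=B_1$, these are the morphisms of \cite{Sta}: the first condition is then automatic, by the proof of \cite[Lemma~5.5]{Sta}.

\begin{theorem}\label{thm:cat}
The assignment $(\phi_b)\mapsto\bigsqcup_b\phi_b$ extends $\CYL$ to an isomorphism between these two categories.
\end{theorem}

\section{Examples of main results}\label{sec:ex}

\begin{example}
A diagram indexed by $B_1$ is a single subdivision $\sigma$. Its cylinder is $\Cyl(\sigma)$, with admissible subset $\{\zero_X,\zero_Y\}$. Taking $\C=\C(\mathbb{Q},\infty)$ gives Corollary~\ref{cor:gor}. A diagram indexed by $B_2$ is a commutative square, and its cylinder is the poset of \cite[Remark~3.28]{Sta}. The constant diagram with value $X$ has cylinder $B\times X$.
\end{example}

\begin{example}
Let $B$ be the face lattice of a polytope, and let $P$ be another polytope. Choose an arbitrary polyhedral subdivision $\mathcal S_m$ of $P$ for each $m\in B$. Let $X_b$ be the face poset of the common refinement of the $\mathcal S_m$ with $m\ge b$. Let $\sigma_{bc}$ send a face to the smallest face of $X_c$ containing it. These maps are $\PL$-subdivisions (see Section~\ref{ss:PL}), so every open interval of $\Cyl(\X)$ is a PL sphere. If $\mathcal S_{\one}$ is the trivial subdivision, then $\Cyl(\X)$ has a greatest element and is Gorenstein*.
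\end{example}

\begin{example}
By Theorem~\ref{thm:main}, an admissible subset of a lower Eulerian poset is lower Eulerian. In particular, a chain $\zero<q<q'$ is never admissible, even in a lattice.
\end{example}

\section{Proof of main results}\label{sec:proof}

\subsection{The classes $\C(h,k)$}
We begin with the order-theoretic part of the bijection.

\begin{lemma}\label{lem:order}
Ignore rank functions. Then Definition~\ref{def:maps} gives inverse bijections between commutative diagrams of lower posets and order-preserving maps preserving $\zero$, indexed by a lower poset, and pairs consisting of a lower poset and an admissible subset.
\end{lemma}
\begin{proof}
In $\Cyl(\X)$, an element $x\in X_b$ lies above $c\in B$ exactly when $c\le b$, so $p(x)=b$. Let $c\ge b$. An element $y\in X_d$ lies above both $x$ and $c$ exactly when $c\le d$ and $\sigma_{cd}\sigma_{bc}x\le y$. So $x\vee c=\sigma_{bc}x$. Thus $B$ is admissible and the diagram is recovered.

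Conversely, let $B\subset\Gamma$ be admissible. Then $\zero\in B$, the map $p$ is order-preserving, and $b$ is the least element of $p^{-1}(b)$. The maps $x\mapsto x\vee c$ preserve order and least elements, and $(x\vee c)\vee d=x\vee d$ for $c\le d$. Finally, $x\le y$ in $\Gamma$ if and only if $p(x)\le p(y)$ and $x\vee p(y)\le y$. So $\Gamma$ is the cylinder of its diagram.
\end{proof}

We next compute the intervals of $\Cyl(\X)$ that meet more than one fiber of $p$.

\begin{lemma}\label{lem:interval}
Let $b<c$, $x\in X_b$, $y_0=\sigma_{bc}x$, and let $y\ge y_0$ in $X_c$. Then
\[
(x,y_0)\simeq D_{\sigma_{bc}}(x,y_0)*(b,c),
\]
where $(b,c)$ is the interval in $B$. If $y>y_0$ and $D_{\sigma_{bc}}(x,y')$ is $h$-trivial for all $y_0<y'\le y$, then
\[
(x,y)\sim\Sigma\big((x,y_0)*(y_0,y)\big).
\]
\end{lemma}
\begin{proof}
The convex subposet $p^{-1}([b,c])$ is the mapping cylinder of the map $\kappa\colon p^{-1}([b,c))\to X_c$ given by $w\mapsto w\vee c$. Fix $y'\ge y_0$ and consider $p\colon D_\kappa(x,y')\to[b,c)$. The preimage of $b$ is $D_{\sigma_{bc}}(x,y')$. For $b<d<c$, the preimage of $[b,d]$ is closed under $w\mapsto w\vee d$, and $w\le w\vee d\ge x\vee d$. It is therefore contractible by (T2). Lemma~\ref{lem:join} gives
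\[
D_\kappa(x,y')\simeq D_{\sigma_{bc}}(x,y')*(b,c).
\]
For $y'=y_0$ this is the first claim. Under the hypothesis of the second claim, it shows that $D_\kappa(x,y')$ is $h$-trivial for $y_0<y'\le y$. Now apply Lemma~\ref{lem:key}(2) and (3) to $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\C=\C(h,k)$]
By Lemma~\ref{lem:order} and uniqueness of the natural rank function, it suffices to show that both maps are well defined.

\emph{Step 1: $\CYL$ is well defined.} Suppose that $y\in X_c$ covers $x\in X_b$, with $b<c$. Then $c$ covers $b$, since $b<d<c$ would give $x<x\vee d<y$. Strong surjectivity of $\sigma_{bc}$ gives $\rho_b(x)=\rho_c(y)$, so $\rho(x,y)=1$. Hence $\rho$ is a rank function.

Intervals contained in a single $X_b$ are $h$-spheres in the required range by hypothesis. Take $x,y_0,y$ as in Lemma~\ref{lem:interval}, with $\rho(x,y)\le k$. Then $\rho_B(b,c)\le k$, and $\rho_c(y')-\rho_b(x)<k$ for $y_0\le y'\le y$. So $\sigma_{bc}$ satisfies $L_h(x,y')$ for these $y'$, by Theorem~\ref{thm:local}. By Lemma~\ref{lem:interval}, $(x,y_0)$ is an $h$-sphere of dimension
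\[
(\rho_c(y_0)-\rho_b(x)-1)+(\rho_B(b,c)-2)+1=\rho(x,y_0)-2.
\]
If $y>y_0$, the same lemma shows that $(x,y)$ is an $h$-sphere of dimension $(\rho(x,y_0)-2)+(\rho(y_0,y)-2)+2=\rho(x,y)-2$. Thus $\Cyl(\X)\in\C$.

\emph{Step 2: $\MAP$ is well defined.} Let $(\Gamma,\rho,B)\in\Adm(\C)$. Each $X_b$ is convex and has a least element, so it lies in $\C$. If $c$ covers $b$ in $B$, the same is true of $p^{-1}(\{b,c\})=\Cyl(\sigma_{bc})$. By Theorem~\ref{thm:local}, $\sigma_{bc}$ is a $\C$-subdivision for the rank functions $\rho$ on $X_b$ and $\rho-1$ on $X_c$.

The rank functions on the source and target of a strongly surjective map have the same maximum. So $\max\rho(X_c)=\max\rho(X_b)+1$, and $\rho_B$ is the natural rank function of $B$. Shifting both rank functions by $\rho_B(b)$, we see that $\sigma_{bc}$ is a $\C$-subdivision for $\rho_b$ and $\rho_c$. By Corollary~\ref{cor:comp}, this holds for all $b\le c$.

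\emph{Step 3: $B\in\C$.} Let $b<c$. Choose $x\in X_b$ with $\sigma_{bc}x=c$ and $\rho_b(x)=\rho_c(c)$. If $w\in X_d$ lies in the interval $[x,c]$ of $\Gamma$, then $x\vee d\le w$ and $w\vee c=c$, so
\[
\rho_b(x)\le\rho_d(x\vee d)\le\rho_d(w)\le\rho_c(c)=\rho_b(x).
\]
This forces $w=x\vee d$. Hence $d\mapsto x\vee d$ is an isomorphism from the interval $[b,c]$ of $B$ to the interval $[x,c]$ of $\Gamma$. Therefore $B\in\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat} for $\C=\C(h,k)$]
Order-preserving maps $\phi$ satisfying \eqref{eq:mor} are exactly the unions of families of order-preserving maps $\phi_b$ commuting with the diagrams. This correspondence respects composition. We must show that $\phi$ is a $\C$-subdivision if and only if every $\phi_b$ is.

Clearly $\phi$ is rank-increasing if and only if every $\phi_b$ is. Under either hypothesis $\phi(\zero)=\zero$, and so $\phi(b)=\phi(\zero\vee b)=b$ for all $b$. Let $x\in X_b$ and $y\in X'_c$ with $\phi x\le y$. Any lift of $y$ lies in $X_c$, and it lies above $x$ if and only if it lies above $x\vee c$. So $\phi$ is strongly surjective if and only if every $\phi_c$ is. Moreover,
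\begin{equation}\label{eq:Dphi}
D_\phi(x,y)=D_{\phi_b}(x,y)\ \text{ if }b=c,\qquad D_\phi(x,y)\text{ is contractible if }b<c.
\end{equation}
The second statement follows from (T2), using $w\le w\vee c\ge x\vee c$. Condition (b) of Theorem~\ref{thm:local} now gives the result.
\end{proof}

\subsection{The class $\PL$}\label{ss:PL}
Write $\|P\|$ for the order complex of $P\smallsetminus\{\zero\}$. Links in a PL sphere are PL spheres, so $P\in\PL$ as soon as every interval $(\zero,z)$ is a PL sphere. We use Newman's theorem \cite[Corollary~3.13]{RS}: the complement of the interior of a PL $n$-ball in a PL $n$-sphere is a PL $n$-ball. We also use the PL homeomorphism $\|P\times P'\|\cong\|P\|*\|P'\|$, which is compatible with lower ideals of $P$ and $P'$ \cite{Wal88}. It shows that $\PL$ is closed under products.

Let $\sigma\colon X\to Y$ be an order-preserving map of ranked lower posets with $\sigma(\zero)=\zero$. Call it \emph{cellular} if each $\|X_{\le y}\|$ has dimension $\rho_Y(y)-\rho_X(\zero)-1$, and is a PL sphere for $y=\zero$ and a PL ball with boundary $\|X_{<y}\|$ for $y\ne\zero$. By Newman's theorem, the $\PL$-subdivisions are exactly the cellular maps between members of $\PL$.

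Let $\sigma$ be cellular and $r=\rho_Y(\zero)-\rho_X(\zero)$. As in \cite[Lemma~7.31]{Sta}, there is a PL homeomorphism on $\|X\|$ that restricts to
\begin{equation}\label{eq:PL}
\|\sigma^{-1}(J)\|\cong S^{r-1}*\|J\|\qquad\text{for every nonempty lower ideal }J\subset Y.
\end{equation}
To construct it, add the elements $y$ of $Y$ one at a time and extend by coning. This is possible because $\|X_{\le y}\|$ is a PL cone on $\|X_{<y}\|$, and $S^{r-1}*\|Y_{\le y}\|$ is a cone on $S^{r-1}*\|Y_{<y}\|$. By \eqref{eq:PL}, composites of cellular maps are cellular. By the product formula, so is $\id_P\times\sigma$ for $P\in\PL$.

\begin{lemma}\label{lem:PL}
Let $\X\in\Diag(\PL)$. Then $\Cyl(\X)\in\PL$, and for each $c\in B$ the map
\[
\psi_c\colon p^{-1}([\zero,c])\to[\zero,c]\times X_c,\qquad w\mapsto(p(w),w\vee c)
\]
is cellular.
\end{lemma}
\begin{proof}
The poset $\Cyl(\X)$ is ranked, since $\PL\subset\C(\ho,\infty)$. We use induction on $c$; the map $\psi_{\zero}$ is the identity. Let $c>\zero$. Over $[\zero,b]\times X_c$ with $b<c$, the map $\psi_c$ equals $(\id\times\sigma_{bc})\psi_b$, which is cellular.

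The remaining elements of the target have the form $(c,y)$, and we treat them by induction on $y$. Let $J$ be the ideal of elements strictly below $(c,y)$. Then $\psi_c$ is cellular over $J$, and $\|J\|$ is a PL sphere. The preimages of $J$ and of $J\cup\{(c,y)\}$ are the intervals $[\zero,y)$ and $[\zero,y]$ of $\Cyl(\X)$. By \eqref{eq:PL}, $(\zero,y)$ is a PL sphere, and so $(\zero,y]$ is a PL ball with this boundary. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cat} for $\C=\PL$]
Lemma~\ref{lem:PL} replaces Step~1. Steps~2 and~3 apply unchanged once we show that $\sigma\colon X\to Y$ is cellular whenever $\Cyl(\sigma)\in\PL$ with rank function $\rho_{\Cyl}$.

We verify the condition at $y$ by induction. For $y=\zero_Y$, the complex $\|X_{\le y}\|$ is an open interval of $\Cyl(\sigma)$. For $y\ne\zero_Y$, let $N$ be the cylinder of the cellular map $X_{<y}\to Y_{<y}$. By Lemma~\ref{lem:PL} and \eqref{eq:PL},
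\[
(\|N\|,\|X_{<y}\|)\cong\big(S^{r-1}*\|B_1\times Y_{<y}\|,\ S^{r-1}*\|Y_{<y}\|\big).
\]
Here $\|B_1\times Y_{<y}\|$ is the cone on the PL sphere $\|Y_{<y}\|$. So $\|N\|$ is a PL ball with boundary $\|X_{<y}\|$. It has full dimension in the PL sphere $(\zero_X,y)$, and the complement of its interior is $\|X_{\le y}\|$. Newman's theorem completes the induction.

For morphisms, let $\phi=\bigsqcup\phi_b$ as before. Suppose that $\phi$ is a $\PL$-subdivision and $y\in X_b'$. The poset $S_y$ for $\phi_b$ is the interval $[b,\one]$ in the poset $S_y$ for $\phi$. Hence $\phi_b$ is a $\PL$-subdivision. Conversely, suppose that every $\phi_b$ is cellular, and let $y\in X'_c$. Then $\phi^{-1}([\zero,y])$ and $\phi^{-1}([\zero,y))$ are the preimages of $[\zero,(c,y)]$ and $[\zero,(c,y))$ under the cellular map $(\id\times\phi_c)\psi_c$. Hence $\phi$ is cellular.
\end{proof}

\section{Subdivisions of $CW$-posets}\label{sec:CW}

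\subsection{Background on $CW$-posets}
By \cite{Bj84}, a ranked lower poset is a $CW$-poset if and only if every interval $(\zero,z)$ is homeomorphic to a sphere. In particular, nonempty lower ideals of $CW$-posets are $CW$-posets. We need three results from geometric topology.
\begin{enumerate}[(G1)]
\item The double suspension of a triangulated homology $3$-sphere is homeomorphic to $S^5$ (Cannon and Edwards \cite{Can}).
\item Let $K$ be a simplicial complex in which the link of each face $F$, including $F=\emptyset$, is a $\Z$-sphere of dimension $\dim K-|F|$. Then $K$ is homeomorphic to a sphere if and only if $K$ and its vertex links are homotopy spheres. This combines the criterion of Edwards and of Galewski and Stern for polyhedral manifolds \cite{Edw,GS} with the topological Poincar\'e conjecture, now a theorem in all dimensions.
\item Let $T\subset S^n$ be an embedded $(n-1)$-sphere. Suppose that $n\ge5$, and that every neighborhood $U$ of a point of $T$ contains a neighborhood $V$ of that point such that loops in $V\smallsetminus T$ contract in $U\smallsetminus T$. Then $T$ is locally flat (\v{C}ernavski\u{\i} and Daverman; see \cite{Dav} and \cite[\S7.6]{DV}). For any $n$, if $T$ is locally flat, then the closures of its complementary components are balls with boundary $T$ \cite{Br60,Br62}.
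\end{enumerate}

Call an element of a lower poset \emph{low} if it is $\zero$ or an atom. The next lemma translates (G2). A related sufficient condition was given by Hersh \cite{Her}.

\begin{lemma}\label{lem:rec}
A ranked lower poset is a $CW$-poset if and only if it lies in $\C(\Z,\infty)$ and $(x,z)$ is a homotopy sphere whenever $x<z$ and $x$ is low.
\end{lemma}
\begin{proof}
For $x>\zero$, the interval $(x,z)$ is a link in $(\zero,z)$, and it is a vertex link if $x$ is an atom. This gives necessity. Conversely, the link of a vertex $w$ in $(\zero,z)$ is $(\zero,w)*(w,z)$. It is a homotopy sphere by hypothesis if $w$ is an atom, and by (T5) otherwise. Now apply (G2).
\end{proof}

\subsection{$CW$-subdivisions}
A \emph{$CW$-subdivision} is a $\C$-subdivision, where $\C$ is the class of $CW$-posets.

\begin{theorem}\label{thm:CWlocal}
Let $\sigma\colon X\to Y$ be an order-preserving map of $CW$-posets with $\sigma(\zero)=\zero$. The following are equivalent.
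\begin{enumerate}[(a)]
\item $\sigma$ is a $CW$-subdivision.
\item $\sigma$ is a $\C(\Z,\infty)$-subdivision and satisfies $L_{\ho}(x,y)$ whenever $x$ is low.
\item $\rho_{\Cyl}$ is a rank function and $\Cyl(\sigma)$ is a $CW$-poset.
\end{enumerate}
Moreover, composites of $CW$-subdivisions are $CW$-subdivisions.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:local}, each condition implies that $\sigma$ is a $\C(\Z,\infty)$-subdivision, so we assume this. Let $x\in X$ be low. If $D(x,\sigma x)$ is empty, then
\[
\rho_Y(\sigma x)=\rho_X(x)\le\rho_X(\zero)+1\le\rho_Y(\zero)+1,
\]
so $\sigma x$ is low in $Y$.

Let $y>\sigma x$, and suppose that $L_\ho(x,y')$ holds for all $y'\in[\sigma x,y)$. Then $\partial D(x,y)\simeq D(x,\sigma x)*(\sigma x,y)$ by Lemma~\ref{lem:key}. We claim that this is a homotopy sphere. If the first factor is nonempty, use (T5). If it is empty, then $\sigma x$ is low, and we use Lemma~\ref{lem:rec} for $Y$.

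Assume (b). By the claim and Lemma~\ref{lem:key}(3), all intervals of $S_y$ and $\Cyl(\sigma)$ starting at a low element of $X$ are homotopy spheres. The only other possible low elements are $\hat z$ and $\zero_Y$. The intervals starting there are empty or lie in $Y$. Lemma~\ref{lem:rec} gives (a) and (c).

Assume (a) or (c). For low $x$, the intervals $I_2$ or $I_1$ respectively are homotopy spheres. This gives $L_\ho(x,\sigma x)$. For $y>\sigma x$, we obtain $L_\ho(x,y)$ by induction on $y$, using the claim and Lemma~\ref{lem:vk}. So (b) holds.

Finally, for a composite $\tau\sigma$ and low $x$, formula \eqref{eq:comp} holds with $h=\ho$. If its first factor is nonempty, (T5) gives $L_\ho(x,z)$ for $\tau\sigma$. Otherwise $\sigma x$ is low, and we use (b) for $\tau$.
\end{proof}

This proves Theorem~\ref{thm:introCW}(1). It is the case $B=B_1$ of the next result.

\begin{theorem}\label{thm:CWdiag}
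Let $B$ be a lower poset such that every $B_{\ge b}$ is a $CW$-poset. Then $\CYL$ is an isomorphism between the following two categories:
\begin{enumerate}
\item diagrams of $CW$-subdivisions indexed by $B$, with morphisms the commuting families of $CW$-subdivisions;
\item triples $(\Gamma,\rho,B)$ in which $B$ is admissible and $\Gamma_{\ge b}$ is a $CW$-poset for all $b\in B$, with morphisms the maps satisfying \eqref{eq:mor} that restrict to $CW$-subdivisions $\Gamma_{\ge b}\to\Gamma'_{\ge b}$ for all $b\in B$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start from Theorems~\ref{thm:main} and~\ref{thm:cat} for $\C(\Z,\infty)$. Given a triple, the posets $X_b$ and $p^{-1}(\{b,c\})$, for $c$ covering $b$, are lower ideals of $\Gamma_{\ge b}$. By Theorem~\ref{thm:CWlocal}, $\sigma_{bc}$ is a $CW$-subdivision for covers, and hence for all $b\le c$.

Conversely, consider a diagram. Since $\Gamma_{\ge b}$ is the cylinder of its restriction to $B_{\ge b}$, it suffices to show that $\Gamma$ is a $CW$-poset. Let $x\in X_b$ be low in $\Gamma$. Then $x$ is low in $X_b$, and $b$ is low in $B$. So the intervals of $X_b$ starting at $x$ are homotopy spheres. Apply Lemma~\ref{lem:interval} with $h=\ho$. The interval $(x,y_0)$ is a join of homotopy spheres, and for $y>y_0$ the interval $(x,y)$ is homotopy equivalent to the suspension of a $\Z$-sphere. We conclude by (T5) and Lemma~\ref{lem:rec}.

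For morphisms, use \eqref{eq:Dphi} and Theorem~\ref{thm:CWlocal}(b). An element of $X_b$ is low in $X_b$ exactly when it is low in $\Gamma_{\ge b}$, and this holds if it is low in $\Gamma_{\ge a}$ for some $a\le b$. So the conditions on the maps $\phi_b$ and on the restrictions of $\phi$ are equivalent.
\end{proof}

\subsection{Strong $CW$-regular subdivisions}
In \cite[Definition~7.11]{Sta}, a map of $CW$-posets is a \emph{strong $CW$-regular subdivision} if it is cellular in the sense of Section~\ref{ss:PL}, with topological balls and spheres in place of PL ones. Such a map is a $CW$-subdivision, because attaching a cone to the boundary of a ball gives a sphere.

\begin{theorem}\label{thm:regular}
A $CW$-subdivision $\sigma$ is a strong $CW$-regular subdivision if and only if $D(x,y)$ is simply connected whenever $\sigma x<y$.
\end{theorem}
\begin{proof}
The complex $\|X_{\le\zero}\|$ is a sphere because $S_{\zero}$ is a $CW$-poset. Fix $y\ne\zero$. The interval $K=(\zero,\one)$ of $S_y$ is an $n$-sphere for some $n$. It is the union of $M=\|X_{\le y}\|$ and the cone with apex $\hat z$ over the $(n-1)$-sphere $T=\|X_{<y}\|$. Put $F(x)=\{x'\ge x:\sigma x'=y\}$. For $x\in X_{<y}$, the poset $D(x,y)$ is $\Z$-trivial, so it is simply connected if and only if it is contractible. It is therefore enough to prove that the following are equivalent:
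\begin{enumerate}[(i)]
\item $D(x,y)$ is contractible for all $x\in X_{<y}$;
\item $F(x)$ is contractible for all $x\in X_{<y}$;
\item $M$ is a ball with boundary $T$.
\end{enumerate}

For $x\in X_{<y}$, the upper fibers of the inclusion $F(x)\subset D(x,y)$ are the posets $F(x')$ with $x'\in D(x,y)$. Those with $\sigma x'=y$ have a least element. So (T3) and downward induction on $x$ show that (i) and (ii) are equivalent.

We next describe $K$ near a point $t\in T$. Suppose that $t$ lies in the relative interior of a chain $\gamma$ with greatest element $x$. The star of $\gamma$ in $K$ is a cone with apex $t$ over $E=\partial\gamma*\lk\gamma$. The open subcones $U_\epsilon$ of radius $\epsilon\le1$ form a basis of neighborhoods of $t$, and
\[
U_\epsilon\smallsetminus T\cong(E\smallsetminus T)\times(0,\epsilon).
\]
Since $T$ is an induced subcomplex of $K$, the space $E\smallsetminus T$ deformation retracts onto the subcomplex of $E$ induced on the vertices outside $T$. That subcomplex is the disjoint union of $F(x)$ and $\{\hat z\}$. Hence $(U_\epsilon\cap M)\smallsetminus T\simeq F(x)$, and the inclusions between these spaces are homotopy equivalences.

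Assume (iii). The poset $F(\zero)$ is a deformation retract of the open ball $M\smallsetminus T$. For $x>\zero$, take $t=x$. Choose a half-ball neighborhood $V$ of $t$ in $M$ and $\epsilon>0$ with $U_\epsilon\cap M\subset V\subset U_1\cap M$. The homotopy equivalence $(U_\epsilon\cap M)\smallsetminus T\to(U_1\cap M)\smallsetminus T$ factors through the contractible space $V\smallsetminus T$. So $F(x)$ is contractible, and (ii) holds.

Assume (ii). Then both components of each $U_\epsilon\smallsetminus T$ are contractible. If $n\ge5$, then $T$ is locally flat by (G3). If $n\le4$, the vertex links of $K$ are homology manifolds of dimension at most $3$ and are homotopy spheres, so they are PL spheres. Thus $K$ is a PL manifold. Newman's theorem, applied in these links, shows that the boundary $T$ of the star of $\hat z$ is locally flat. In both cases (G3) gives (iii).
\end{proof}

Under the mapping cylinder, $D(x,y)$ is the poset in the definition of tameness. This proves Theorem~\ref{thm:introCW}(2). For morphisms, \eqref{eq:Dphi} and Theorems~\ref{thm:CWdiag} and~\ref{thm:regular} show that $\phi$ and its restriction to $\Gamma_{\ge q}$ are strong $CW$-regular if and only if both maps $\phi_b$ are. So \cite[Theorem~1.5]{Sta} holds once its category of triples is replaced by the full subcategory of tame ones.

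\begin{corollary}
A $CW$-triple is tame if $\Gamma\in\C(\ho,\infty)$. This holds in particular if $\Gamma$ has rank at most $6$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:local}. If $\Gamma$ has rank at most $6$ and $x$ is not low, then $(x,z)$ is a $\Z$-homology manifold of dimension at most $2$ with the homology of a sphere. Hence it is a sphere. Lemma~\ref{lem:rec} covers low $x$.
\end{proof}

The next example completes the proof of Theorem~\ref{thm:introCW}.

\begin{example}\label{ex:wild}
Let $H$ be a triangulation of the Poincar\'e homology $3$-sphere, and let $v$ be a vertex of $H$. Let $C$ be the boundary of a $(j+1)$-simplex, with $j\ge1$. By (G1), the simplicial complex $C*H$ is a $(j+4)$-sphere. Let $\Gamma$ be its face poset with a greatest element adjoined, and let $q=v$. Then $\Gamma$ is a lattice and a $CW$-poset of rank $j+6$. The link $C*\lk_Hv$ of $v$ is a sphere, so $\Gamma_{\ge q}$ is also a $CW$-poset. We thus have a $CW$-triple.

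Let $H'$ be the subcomplex of faces of $H$ not containing $v$. It is a compact $3$-manifold with boundary $\lk_Hv$, and $\pi_1(H')=\pi_1(H)\ne1$. For $y=\one$, the posets $X_{\le y}$ and $X_{<y}$ are the face posets of $C*H'$ and $C*\partial H'$. The difference of these two spaces is homeomorphic to $\mathbb R^{j+1}\times(H'\smallsetminus\partial H')$, which is not simply connected. So $C*H'$ is not a ball with boundary $C*\partial H'$. The corresponding subdivision is not strong $CW$-regular, and the triple is not tame.

This contradicts \cite[Theorems~7.23 and~7.29]{Sta}. The gap is in the proof of \cite[Lemma~7.34]{Sta}, where the Schoenflies theorem is applied to a sphere that need not be locally flat.
\end{example}

\begin{example}\label{ex:cancel}
Question~8.6 of \cite{Sta} asks whether a strong formal subdivision $\tau$ must be strong $CW$-regular when $\sigma$ and $\tau\sigma$ are. By \cite[Lemma~7.15]{Sta}, this holds if the source and target of $\sigma$ have the same rank. It fails already when their ranks differ by one.

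Let $Y$ and $X$ be the face posets of $\Sigma H$ and $S^0*\Sigma H$. Let $\sigma$ delete the two new vertices from each face, and let $\tau$ be the map $Y\to B_0$. The preimage of a nonempty simplex $G$ is the ball $S^0*G$, so $\sigma$ is strong $CW$-regular. So is $\tau\sigma$, by (G1). The map $\tau$ is a strong formal subdivision, because all links in $\Sigma H$, including that of the empty face, are $\Z$-spheres. But $\Sigma H$ is not a sphere, by (G2), so $\tau$ is not strong $CW$-regular.
\end{example}

\section{Further questions}\label{sec:further}

All classes treated here are defined by the topology of intervals, and our methods say nothing about convexity. For a single map, the cylinders that are face lattices of polytopes are described in \cite[Section~4.1]{Sta} in terms of projective morphisms of fans.

\begin{question}
For which diagrams $\X$ is $\Cyl(\X)$ the face lattice of a polytope?
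\end{question}

\end{document}
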